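\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\title[Topological density, one cardinal at a time]
{Topological density of ccc Boolean algebras -- one cardinal at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by induction on the cardinal, of the theorem of Rabus
and Shelah that all uncountable cardinals are topological densities of ccc
Boolean algebras.
\end{abstract}

\maketitle

\section{Introduction}

The topological density $d(B)$ of a Boolean algebra $B$ is the least number of
ultrafilters needed to cover its non-zero elements. If $B$ is the algebra of
clopen subsets of a Boolean space $X$ (a non-empty, compact, zero-dimensional
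Hausdorff space), this number is the usual density $d(X)$. The algebra is ccc
if all its families of pairwise disjoint non-zero elements are countable. This
is certainly so when $X$ satisfies \emph{Shanin's condition}: whenever
$\lambda$ is regular and uncountable and $O_\xi$, $\xi<\lambda$, are non-empty
open sets, some point lies in $O_\xi$ for $\lambda$ many $\xi$.

Hajnal, Juh\'asz and Szentmikl\'ossy \cite{HJS} obtained ccc algebras of any
prescribed uncountable density from additional set-theoretic hypotheses. Rabus
and Shelah \cite{RS} did so in ZFC, and Soukup \cite{So} simplified their
argument. The Stone spaces in \cite{RS} and \cite{So} satisfy Shanin's
condition, and we prove the theorem in this strong form.

\begin{theorem}[Rabus and Shelah]\label{main}
Every infinite cardinal $\mu$ is the density of a Boolean space satisfying
Shanin's condition. In particular, $\mu=d(B)$ for some ccc Boolean algebra $B$.
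\end{theorem}

The proof is by induction on $\mu$. At a limit cardinal we take a product. To
pass from an algebra of density $\kappa$ to one of density $\kappa^+$, we take
many independent copies of the old algebra and adjoin new generators, subject
to relations $z\wedge z'\le b$ in which $z,z'$ are new and $b$ is old.

Several ingredients come from the earlier proofs. The colouring of pairs and
the diagonal argument for the lower bound are from \cite{RS}. So is the use of
initial segments as indices to make a $\Delta$-system argument work. The form
of the relations is that of \cite[Observation~2]{So}, and the upper bound
follows Soukup's plan of correcting the points of a dense subset of a product.

What is new is the reduction to a single step over a power of a finished
algebra. The earlier proofs treat all cardinals below $\mu$ at once. Their
generators are indexed by nested sequences, constructed in $\mu^+$ stages, and
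a generator on the right of one relation can occur on the left of another.
Here, satisfying one relation never activates another. As a result we need no
recursively defined index set, no closure operation on it, and no minimal
counterexample in the lower bound. Soukup's auxiliary disjointness relations
also disappear, as do the three counting claims and the free set theorem in his
proof of the ccc, and the transfinite recursion in his upper bound.

We work with spaces throughout. Section~2 recalls standard facts and fixes
notation. Section~3 defines the space for the successor step and verifies
Shanin's condition. Section~4 computes its density and completes the induction.

\section{Preliminaries}

We quote two textbook results. The \emph{$\Delta$-system lemma}
\cite[II.1.6]{Ku} says that if $\lambda$ is regular and uncountable and
$a_\xi$, $\xi<\lambda$, are finite sets, then there are
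$I\in[\lambda]^\lambda$ and a set $a$, the root, with $a_\xi\cap a_\eta=a$ for
all distinct $\xi,\eta\in I$. The \emph{Hewitt--Marczewski--Pondiczery theorem}
\cite[2.3.15]{En} says that, for infinite $\mu$, a product of at most $2^\mu$
spaces of density at most $\mu$ has density at most $\mu$. The next fact is
also classical.

\begin{proposition}[Shanin]\label{product}
Shanin's condition is preserved by arbitrary products.
\end{proposition}

\begin{proof}
Given $\lambda$ non-empty basic open boxes, keep $\lambda$ of them whose
supports form a $\Delta$-system. For each of the finitely many coordinates in
the root, thin out again so that the sides at that coordinate have a common
point. Any other coordinate is restricted by at most one box, so the remaining
boxes have a common point.
\end{proof}

For the successor step, fix a Boolean space $X$ of infinite density $\kappa$
which satisfies Shanin's condition, and put $\mu=\kappa^+$. Fix also any
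well-ordering $\prec$ of the set $[\mu]^2$ of two-element subsets of $\mu$.

\begin{definition}
Let $F$ be the set of all functions from $[\mu]^2$ to the non-empty clopen
subsets of $X$. For $f\in F$ and $e\in[\mu]^2$, write $f\rest e$ for the
restriction of $f$ to $\{e':e'\prec e\}$, and let
\[
T=\{f\rest e: f\in F,\ e\in[\mu]^2\}.
\]
For distinct $f,g\in F$, let $\delta(f,g)$ be the $\prec$-least pair at which
they differ.
\end{definition}

A clopen set is determined by its trace on a dense set, so $X$ has at most
$2^\kappa$ clopen sets. Hence $|F|,|T|\le 2^\mu$. Since $e$ is the least pair
outside the domain of $f\rest e$, we also have:
\begin{equation}\label{tree}
\text{if $f\rest e=g\rest e'$, then $e=e'$;
if in addition $f(e)\ne g(e)$, then $e=\delta(f,g)$.}
\end{equation}

\section{Definition of the space, and the ccc}

We identify $\mathcal P(F\times\mu)$ with the Cantor cube $2^{F\times\mu}$. For
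$S\subseteq F\times\mu$ and $f\in F$, write $S_f=\{\alpha:(f,\alpha)\in S\}$.

\begin{definition}
Let $Y$ be the subspace of $X^T\times\mathcal P(F\times\mu)$ consisting of the
points $(x,S)$ such that, for every $f\in F$,
\[
x(f\rest e)\in f(e)\quad\text{for all } e\in[S_f]^2. \tag*{$(*)_f$}
\]
\end{definition}

For fixed $f$ and $e$, the requirement ``if $e\subseteq S_f$, then
$x(f\rest e)\in f(e)$'' defines a clopen set. Thus $Y$ is closed. It contains
$X^T\times\{\emptyset\}$, so it is a Boolean space.

\begin{proposition}\label{basic}
For every non-empty open $O\subseteq Y$ there are finite sets $G\subseteq F$,
$a\subseteq\mu$, $s\subseteq G\times a$ and a non-empty open $U\subseteq X^T$
such that:
\begin{enumerate}
\item[(a)] if $(x,S)\in Y$, $x\in U$ and $S\cap(G\times a)=s$, then
$(x,S)\in O$;
\item[(b)] $U\times\{s\}\subseteq Y$;
\item[(c)] membership in $U$ depends only on coordinates $f\rest e$ with
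$e\subseteq a$;
\item[(d)] $\delta(f,g)\subseteq a$ for all distinct $f,g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $(y,R)\in O$ and a basic neighbourhood $V\times\{S:S\cap w=R\cap w\}$ of
this point whose trace on $Y$ lies in $O$. Here $w$ is finite and $V$ depends
on finitely many coordinates. Choose finite $G$ and $a$ with
$w\subseteq G\times a$, and enlarge $a$ so that (d) holds and $V$ satisfies
(c). Put $s=R\cap(G\times a)$ and $U=\{x\in V:(x,s)\in Y\}$. Then $y\in U$, and
$U$ is cut out of $V$ by finitely many clopen conditions $x(f\rest e)\in f(e)$,
each with $e\subseteq a$. So $U$ is as required.
\end{proof}

\begin{lemma}\label{ccc}
$Y$ satisfies Shanin's condition.
\end{lemma}

\begin{proof}
Let $\lambda$ be regular and uncountable, and let $O_\xi$, $\xi<\lambda$, be
non-empty open subsets of $Y$. Choose $G_\xi,a_\xi,s_\xi,U_\xi$ for $O_\xi$ by
Proposition~\ref{basic}. After thinning out, we may assume that the $G_\xi$ and
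the $a_\xi$ form $\Delta$-systems with roots $G$ and $a$, and that
$s_\xi\cap(G\times a)$ does not depend on $\xi$. By Proposition~\ref{product},
applied to $X^T$, we may also assume that some $x$ belongs to all the $U_\xi$.
Put $S=\bigcup_\xi s_\xi$. Any two of the rectangles $G_\xi\times a_\xi$ meet
in $G\times a$, so
\begin{equation}\label{trace}
S\cap(G_\xi\times a_\xi)=s_\xi\quad\text{for every }\xi.
\end{equation}

Call $e\in[\mu]^2$ \emph{free} if it is contained in no $a_\xi$. For every
$f\in G$ and every free $e$, change $x(f\rest e)$ to a point of $f(e)$. These
instructions do not conflict: by \eqref{tree}, two different sets could be
prescribed at one coordinate only if $e=\delta(f,g)$ for some $f,g\in G$, and
by (d) such a pair is not free. By (c) and the first part of \eqref{tree}, the
changed $x$ still belongs to every $U_\xi$.

We check that $(x,S)\in Y$. Let $f\in F$ and $e\in[S_f]^2$. If
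$\{f\}\times e\subseteq s_\xi$ for some $\xi$, then $x(f\rest e)\in f(e)$ by
(b). Otherwise the two elements of $\{f\}\times e$ come from $s_\xi$ and
$s_\eta$ with $\xi\ne\eta$, so $f\in G_\xi\cap G_\eta=G$. Moreover $e$ is free,
since $e\subseteq a_\zeta$ would give $\{f\}\times e\subseteq s_\zeta$ by
\eqref{trace}. In this case $x(f\rest e)\in f(e)$ by the change just made.

Now (a) and \eqref{trace} show that $(x,S)$ lies in every $O_\xi$.
\end{proof}

\section{The exact density}

We show that $d(Y)=\mu$ and then deduce the theorem.

\begin{lemma}\label{lower}
$d(Y)\ge\mu$.
\end{lemma}

\begin{proof}
Let $(x^i,S^i)$, $i<\kappa$, be points of $Y$. We find a non-empty open set
containing none of them. For each $\beta<\mu$ fix an injection
$q_\beta:\beta\to\kappa$, and put $h(\{\alpha,\beta\})=q_\beta(\alpha)$ for
$\alpha<\beta$. Define $f\in F$ by recursion along $\prec$: given $f\rest e$,
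let $f(e)$ be a non-empty clopen set disjoint from
\[
\{x^i(f\rest e): i\le h(e)\}.
\]
This is possible because fewer than $\kappa$ points cannot be dense in $X$.

By $(*)_f$, we have $h(e)<i$ whenever $e\in[S^i_f]^2$. So for
$\beta\in S^i_f$, the injection $q_\beta$ maps $S^i_f\cap\beta$ into $i$. Thus
each element of $S^i_f$ has fewer than $\kappa$ predecessors in $S^i_f$, and
therefore $|S^i_f|\le\kappa$. Choose
$\alpha\in\mu\setminus\bigcup_{i<\kappa}S^i_f$. The open set
$\{(x,S)\in Y:(f,\alpha)\in S\}$ misses all the given points. It is non-empty,
as it contains $(x,\{(f,\alpha)\})$ for every $x\in X^T$.
\end{proof}

\begin{lemma}\label{upper}
$d(Y)\le\mu$.
\end{lemma}

\begin{proof}
Let $D$ be the set of finite subsets of $\mu$, with the discrete topology, and
let $Z=X^T\times D^F$. By the Hewitt--Marczewski--Pondiczery theorem,
$d(Z)\le\mu$. We write the points of $Z$ as pairs $(x,S)$ in which every
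section $S_f$ is finite. Define $r:Z\to Y$ by $r(x,S)=(x,S')$, where
\[
S'_f=
\begin{cases}
S_f&\text{if $(x,S)$ satisfies $(*)_f$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Once the discrete coordinate $S_f$ is fixed, $(*)_f$ is a clopen condition on
$x$. Hence each $S'_f$ is a locally constant function on $Z$, and $r$ is
continuous. Its range contains every $(x,s)\in Y$ with $s$ finite, and these
points are dense in $Y$ by Proposition~\ref{basic}(a),(b). Consequently
$d(Y)\le d(Z)\le\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We obtain a suitable space $X_\mu$ by induction on the infinite cardinal $\mu$.
Let $X_{\aleph_0}$ be the Cantor set, which satisfies Shanin's condition because
it is separable. If $\mu=\kappa^+$, let $X_\mu$ be the space $Y$ built from
$X=X_\kappa$, and apply Lemmas~\ref{ccc}, \ref{lower} and~\ref{upper}.

If $\mu$ is an uncountable limit cardinal, let
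$X_\mu=\prod_{\aleph_0\le\kappa<\mu}X_\kappa$. This Boolean space satisfies
Shanin's condition by Proposition~\ref{product}. Its density is at most $\mu$
by the Hewitt--Marczewski--Pondiczery theorem, and at least $\mu$ because it
maps continuously onto each $X_\kappa$.

In every case the clopen algebra of $X_\mu$ is ccc and has topological
density~$\mu$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{En}
R. Engelking, \emph{General Topology}, revised ed., Heldermann, Berlin, 1989.

\bibitem{HJS}
A. Hajnal, I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Compact CCC spaces of
prescribed density}, in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1,
Bolyai Soc. Math. Stud., Budapest, 1993.

\bibitem{Ku}
K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs},
North-Holland, Amsterdam, 1980.

\bibitem{RS}
M. Rabus and S. Shelah, \emph{Topological density of ccc Boolean algebras --
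every cardinality occurs}, Proc. Amer. Math. Soc. \textbf{127} (1999),
2573--2581; arXiv:math/9709231.

\bibitem{So}
L. Soukup, \emph{Boolean algebras with prescribed topological densities},
preprint, 1999, arXiv:math/9910080.

\end{thebibliography}

\end{document}
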